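\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Memory Bounds for the Experts Problem on Adaptive Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the experts problem, an algorithm makes predictions for $T$ days and tries to do nearly as well as the best of $n$ experts. Srinivas, Woodruff, Xu, and Zhou proved that average regret $\delta$ requires $\Omega(n/(\delta^2T))$ bits of memory. Peng and Rubinstein matched this bound when the input is fixed in advance. When the input may react to the algorithm's predictions, more memory is needed, and the exact amount has been open.

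We determine it up to polylogarithmic factors. If predictions take $q$ values, the space complexity is
\[
\widetilde\Theta\left(\min\left\{n,\ \frac{n}{\delta^2T}+\min\left\{\frac{\sqrt n}{\delta},\Big(\frac{qn}{\delta^2}\Big)^{1/3}\right\}\right\}\right),
\]
and the lower bound loses only a constant factor. For an adversary who sees which expert was followed, this raises the lower bound from $\widetilde\Omega(\sqrt{n/\delta})$ to the optimal $\Omega(\sqrt n/\delta)$. For binary prediction on long streams, the answer is $(n/\delta^2)^{1/3}$, and both the algorithm and the lower bound are new.
\end{abstract}

\section{Introduction}

Learning with expert advice is a basic model of repeated decision making. Every day, $n$ experts offer predictions, an algorithm commits to a prediction of its own, and then the costs are revealed. After $T$ days, the \emph{regret} of the algorithm is its average cost minus the average cost of the best expert. Multiplicative weights attains regret $O(\sqrt{\log n/T})$~\cite{LW94,CL06}, but it keeps a counter for each expert.

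Srinivas, Woodruff, Xu, and Zhou~\cite{SWXZ22} asked how much of this memory is needed. Their main theorem states that regret $\delta$ requires $\Omega(n/(\delta^2T))$ bits, even for binary predictions on i.i.d.\ days. The bound weakens as $T$ grows, and on inputs fixed in advance this is unavoidable~\cite{PR23}. However, many uses of multiplicative weights, such as playing repeated games, need a guarantee on \emph{adaptive} inputs, which depend on what the algorithm has predicted so far. This leads to the question:
\begin{quote}
\emph{How much memory does regret $\delta$ require when the stream can react to the algorithm?}
\end{quote}

\paragraph{Prior Work on Adaptive Streams.}
The closest work is by Peng and Rubinstein~\cite{PR23}, whose adversary sees the expert selected on each day. They give an algorithm using $\widetilde O(n/(\delta^2T)+\sqrt n/\delta)$ bits and a lower bound of $\widetilde\Omega(\sqrt{n/\delta})$. These match for constant $\delta$ and are polynomially far apart in general. For instance, on long streams with $\delta=n^{-1/2}$ they leave the range from $n^{3/4}$ to $n$.

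Woodruff, Zhang, and Zhou~\cite{WZZ23} study discrete prediction, where the adversary sees only the algorithm's prediction. When the best expert makes $M$ mistakes, they give an algorithm using $\widetilde O(n/(\delta\sqrt T))$ bits provided $M=O(\delta^2T/\log^2n)$. They also prove a lower bound of $\widetilde\Omega(nM/(\delta T))$ for algorithms that are deterministic or fail with probability $2^{-\Omega(T)}$. They leave the full space complexity open. For binary prediction by bounded-error algorithms, we know of no earlier polynomial lower bound that persists as $T\to\infty$.

\subsection{Setup of the Adaptive Experts Problem}

There are $n$ experts, $T$ days, and a set of $q$ answers, where $2\le q\le n$. On day $t$, an adversary chooses predictions $x^{(t)}_1,\dots,x^{(t)}_n\in[q]$ and a cost function $c^{(t)}:[q]\to[0,1]$. It may use private coins and the algorithm's answers on earlier days. The algorithm reads the predictions, gives an answer $\hat x^{(t)}$, and then reads the costs. Expert $i$ pays $c_i^{(t)}=c^{(t)}(x_i^{(t)})$, and the regret is
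\[
\frac1T\left(\sum_{t=1}^Tc^{(t)}(\hat x^{(t)})-\min_{i\in[n]}\sum_{t=1}^Tc_i^{(t)}\right).
\]
An input that does not depend on the algorithm's answers is \emph{oblivious}. Two special cases are standard.
\begin{itemize}
\item In \emph{binary prediction}, $q=2$, the correct answer costs $0$, and the other costs $1$. This is the discrete decision case of~\cite{SWXZ22}.
\item In \emph{expert selection}, $q=n$ and $x_i^{(t)}=i$. This is the model of~\cite{PR23}. A lower bound for any $q$ applies here as well, since an adversary can charge expert $i$ the cost $c_i^{(t)}$ and treat the selection of $i$ as the answer $x_i^{(t)}$.
\end{itemize}

Our lower bound counts only the bits carried from one day to the next. It allows the algorithm a free clock, a free random string, and answers that no expert gave. Our upper bound counts all working memory. Each morning, our algorithm decides which expert to follow and which few experts to monitor, so one pass over the day's data suffices.

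\subsection{Our Contributions}

With $S$ bits on an oblivious stream, the optimal regret is about $\sqrt{n/(ST)}$. We show that the only effect of adaptivity is to replace $T$ by the \emph{effective horizon}
\[
H(S)=\min\left\{T,\ S+\frac{S^2}{q}\right\}.
\]

\paragraph{Lower Bound for Adaptive Streams.}
Our first result strengthens the bound of~\cite{SWXZ22} by this substitution.

\begin{theorem}\label{thm:lower}
For every $p<\frac12$ there is a constant $\gamma>0$ such that the following holds. For all $n$, $T$, $2\le q\le n$, and integers $1\le S\le\gamma n$, there is an adaptive adversary with costs in $\{0,1\}$ against which every algorithm with $S$ bits of memory has regret at least
\[
\gamma\cdot\min\left\{1,\sqrt{\frac{n}{S\,H(S)}}\right\},
\]
both in expectation and with probability greater than $p$. For $q=2$, the input is an instance of binary prediction.
\end{theorem}

The adversary does not depend on the algorithm.

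\paragraph{Upper Bound for Adaptive Streams.}
Our second result matches the first. It makes no assumption on the cost of the best expert.

\begin{theorem}\label{thm:upper}
For all $n$, $T$, $2\le q\le n$, and integers $1\le k\le n$, there is an algorithm that always uses $O(k\log^9n)$ bits and, against every adaptive adversary, satisfies
\[
\E[\max\{\mathrm{regret},0\}]=O\left(\log n\cdot\sqrt{\frac{n}{k\,H(k)}}\right).
\]
\end{theorem}

\paragraph{The Space Complexity.}
Solving for the memory gives the full tradeoff.

\begin{corollary}\label{cor:space}
There are constants $C,\delta_0>0$ such that the following holds whenever $C\sqrt{\log n/T}\le\delta\le\delta_0$. Let
\[
S^*=\min\left\{n,\ \frac{n}{\delta^2T}+\min\left\{\frac{\sqrt n}{\delta},\Big(\frac{qn}{\delta^2}\Big)^{1/3}\right\}\right\}.
\]
To guarantee regret $\delta$ on adaptive streams, in expectation or with probability $2/3$, $\Omega(S^*)$ bits are necessary and $S^*\log^{O(1)}(n/\delta)$ bits are sufficient.
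\end{corollary}

On long streams the comparison with earlier work is as follows, with every entry capped at $n$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & Earlier lower bound & Earlier upper bound & This paper\\\hline
Expert selection & $\widetilde\Omega(\sqrt{n/\delta})$ \cite{PR23} & $\widetilde O(\sqrt n/\delta)$ \cite{PR23} & $\widetilde\Theta(\sqrt n/\delta)$\\
Binary prediction & $\Omega(n/(\delta^2T))$ \cite{SWXZ22} & $\widetilde O(\sqrt n/\delta)$ \cite{PR23} & $\widetilde\Theta((n/\delta^2)^{1/3})$
\end{tabular}
\end{center}

We do not determine the logarithmic factors. Also, for large $q$ our hard instance has many answers of cost zero, so it does not settle the special case with many answers of which exactly one is correct.

\subsection{Related Work}

\paragraph{Oblivious Streams.}
The algorithms of~\cite{SWXZ22} need either a random order or a very accurate best expert. Peng and Zhang~\cite{PZ23} removed these assumptions, Aamand et al.~\cite{ACNS23} improved their tradeoff, and Peng and Rubinstein~\cite{PR23} made it near-optimal. Braverman et al.~\cite{BGWWZ26} obtained near-optimal regret on every interval with polylogarithmic memory and two queries per day. Section~\ref{sec:oblivious} gives a short, self-contained construction of the oblivious guarantee that we need. We claim no new oblivious regret bound.

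\paragraph{Fingerprinting Codes.}
Our adversary keeps correlation scores of the kind used in Tardos's fingerprinting code~\cite{Tar08} and in lower bounds for adaptive data analysis~\cite{HU14,SU15}. The integration by parts in Lemma~\ref{lem:reward} is a form of the fingerprinting lemma~\cite{SU15,DSSUV15}. Kaplan et al.~\cite{KMNS21} used adaptive data analysis to separate adaptive from oblivious streaming for a different problem.

\paragraph{Hiding Randomness.}
Hassidim et al.~\cite{HKMMS20} made streaming algorithms robust by privately aggregating independent copies, and \cite{WZZ23} applied this to the experts problem. We aggregate by following a random copy. The information bound that makes this work is due to Blanc~\cite{Bla23}, and we include a proof of the version that we use. Bounding the effect of adaptivity by mutual information follows Russo and Zou~\cite{RZ16}.

\subsection{Overview of our Techniques}

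\subsubsection{Lower Bound by Fingerprinting}
We start from the plan of~\cite{PR23}: plant more good experts than the algorithm can remember, divide time into epochs, and disable a good expert once the algorithm relies on it. We plant $N=\Theta(S)$ experts with a small bias $\beta$. Since the adversary sees only answers, it measures reliance by a fingerprinting score and turns off an expert's bias while its score is high. A potential argument then shows that in an epoch of $L\gg N+N^2/q$ days, \emph{no} algorithm gains more than a small fraction of $\beta L$.

It remains to show that an algorithm with little memory cannot turn off all the planted experts. There are two obstacles. First, the memory inherited from earlier epochs depends on the planted set in an arbitrary way. The proof in~\cite{PR23} handles this with a direct product theorem. We instead drop a small random fraction of the planted experts in each epoch. After this, the inherited memory says little about a typical expert, even given the status of all the others.

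Second, an algorithm can move many scores without learning anything, for example by taking a majority vote. We therefore give each planted expert a secret sign. When $\beta^2SL\ll n$, the algorithm learns almost nothing about a typical sign, so it pushes about half of the scores in the harmless direction. This gives regret of order $\beta\approx\sqrt{n/(SL)}$.

\subsubsection{Upper Bound by Hidden Trackers}
By restarting, it suffices to handle $L\approx H(k)$ days. Call an algorithm \emph{flat} if, on dyadic intervals of each length $\ell$, the squared amounts by which the experts beat it sum to $\widetilde O(n\ell)$. We build a flat algorithm for oblivious streams with polylogarithmic memory. Following a random one of $k$ copies leaks $\widetilde O(\min\{1,q/k\})$ bits per day, and we show that this mixture remains flat for $k+k^2/q$ days of an adaptive stream.

Only $\widetilde O(k)$ experts can beat a flat algorithm by $\sqrt{nL/k}$, so we have room to store them all. To find them, we start \emph{trackers} at random times, each with a random slope, and discard a tracker when its expert's lead falls below that slope. Flatness bounds the number of live trackers. A tracker has no effect on the output until it has found such an expert, so the adversary cannot evade it.

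The broad idea of pairing a learner that competes with most experts with hidden observation of the others appears in~\cite{PR23}. The sum-of-squares invariant and the random slopes are what let us reach the horizon $k^2/q$.

\subsection{Technical Preliminaries}

We write $x_+=\max\{x,0\}$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-C}$, where $C$ can be made any constant by enlarging the hidden constants. By the Chernoff bound, a sum of independent indicators with mean $\mu$ is at most $2\mu+O(\log n)$ w.h.p. By Azuma's inequality, a sum of $\ell$ bounded martingale differences has absolute value $O(\sqrt{\ell\log n})$ w.h.p.

Information is measured in nats. We use Pinsker's inequality $\TV\le\sqrt{\KL/2}$ and the following standard facts; see~\cite{PW25}.

\begin{fact}\label{fact:info}\leavevmode
\begin{enumerate}
\item[(a)] If $U=(U_1,\dots,U_m)$ has independent coordinates, then $\sum_jI(U_j;Y)\le I(U;Y)\le\sum_jI(U_j;Y\mid U_{-j})$.
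\item[(b)] If $U$ is uniform on $\{\pm1\}^m$ and $Y$ takes at most $K$ values, then $\sum_j\E[\E[U_j\mid Y]^2]\le2\ln K$.
\item[(c)] $I(U;Y\mid Z)\le\E\,\KL(P_{Y\mid U,Z}\,\|\,P'_Z)$ for any distribution $P'_Z$ determined by $Z$.
\item[(d)] If $Y'$ has the law of $Y$ and is independent of $U$, then $\E F(U,Y)\le I(U;Y)+\ln\E e^{F(U,Y')}$ for bounded $F$.
\end{enumerate}
\end{fact}
Part (b) follows from (a) and Pinsker's inequality. Part (d) is the Donsker--Varadhan inequality.

\section{Lower Bound for Adaptive Streams}\label{sec:lower}

We define a single randomized adversary. By conditioning on the algorithm's random string, it suffices to analyze deterministic algorithms.

\subsection{The Adversary}

\paragraph{Parameters.}
Fix $\eps\le1/100$ such that $1/\eps$ is an integer and $\frac12-17\eps>p$. Assume $S\le\eps^9n$ and, for now, $T\ge\eps^{-15}$. Let $r_0=\min\{\lfloor q/2\rfloor,S\}$ and $L_0=\lceil\eps^{-15}S^2/r_0\rceil$. Set
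\[
(N,r,L)=\begin{cases}(\eps^{-3}S,\ r_0,\ L_0)&\text{if }T\ge L_0,\\(\eps^{-3},\ 1,\ T)&\text{if }T<L_0,\end{cases}
\]
and
\[
m=r\Big\lfloor\frac n{2r}\Big\rfloor,\qquad Q=\Big\lceil\frac L{\eps r}\Big\rceil,\qquad B=\frac{\sqrt Q}{\eps},\qquad\beta=\min\left\{\frac12,\ \eps\sqrt{\frac m{6SL}}\right\}.
\]
In both cases $n/4\le m\le n/2$, $r\le N\le m/2$, and $L\ge\eps^{-9}N^2/r$. Hence $Q\le2L/(\eps r)$ and
\begin{equation}\label{eq:params}
\frac{2BN}L\le3\eps^3,\qquad\sqrt{\frac{2N}L}\le\eps^3,\qquad\frac1{\beta\sqrt L}\le\eps^3,\qquad L=O_\eps(H(S)).
\end{equation}

Split the \emph{coordinates} $[m]$ into $r$ equal groups, and let $g(i)$ be the group of $i$. The experts are the pairs $(i,\pm1)$ for $i\in[m]$, and the answers are the pairs $(g,\pm1)$ for $g\in[r]$. Any spare experts duplicate expert $(1,+1)$. Any spare answers are treated as the answer $(1,+1)$. Let $\phi:\mathbb R\to[0,1]$ equal $1$ on $(-\infty,B]$, equal $0$ on $[2B,\infty)$, and be linear in between.

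\begin{alg}[The adversary]\label{alg:adv}
Draw independent $V_1,\dots,V_m\in\{-1,0,1\}$ with $\Pr[V_i=1]=\Pr[V_i=-1]=N/(2m)$. Then play $\lfloor T/L\rfloor$ epochs of $L$ days.

At the start of each epoch, independently for each $i$, set $W_i=V_i$ with probability $1-\eps$ and $W_i=0$ otherwise. Reset the \emph{scores} to $s_{0,i}=0$. A group is \emph{open} if the algorithm has answered in it on fewer than $Q$ earlier days of the epoch, and \emph{closed} otherwise. On day $t=1,\dots,L$ of the epoch:
\begin{enumerate}
\item Let $a_{t,i}=\phi(s_{t-1,i})\cdot\one[g(i)\text{ is open}]$.
\item For each group $g$, draw $z_{t,g}$ uniformly from $[-1,1]$. Let $\mu_{t,i}=\beta W_ia_{t,i}z_{t,g(i)}$.
\item Draw independent signs $y_{t,g}$ with mean $z_{t,g}$ and $X_{t,i}$ with mean $\mu_{t,i}$.
\item Expert $(i,\sigma)$ predicts $(g(i),\sigma X_{t,i})$. Answer $(g,\sigma)$ has \emph{reward} $\sigma y_{t,g}$ and cost $(1-\sigma y_{t,g})/2$.
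\item After seeing the algorithm's answer $(g_t,\sigma_t)$, set $s_{t,i}=s_{t-1,i}+W_i\kappa_{t,i}\xi_{t,i}$, where
\[
\kappa_{t,i}=\sigma_t\,\frac{1-z_{t,g(i)}^2}2\,\one[g_t=g(i)\text{ and }g(i)\text{ is open}],\qquad\xi_{t,i}=\frac{X_{t,i}}{1+\mu_{t,i}X_{t,i}}.
\]
\end{enumerate}
On any days left over, all experts give the same answer, which alone has cost $0$.
\end{alg}

Let $T'=L\lfloor T/L\rfloor\ge T/2$, and let $N_V$ be the number of nonzero $V_i$. Note that $|\kappa_{t,i}|\le\frac12$ and $|\xi_{t,i}|\le2$. For each $i$, we have $\kappa_{t,i}\ne0$ on at most $Q$ days of an epoch.

\subsection{Bounding the Reward of the Algorithm}

The first step does not use the memory bound.

\begin{lemma}\label{lem:reward}
The algorithm's total reward over the epochs is at most $2\beta BN_VT'/L+Z_1$, for a random variable $Z_1$ with $\E Z_1^2\le2T'(1+\beta^2N)$.
\end{lemma}

\begin{proof}
Let $U_t=\sum_ia_{t,i}(s_{t,i}-s_{t-1,i})$. Condition on $V$, $W$, and everything before day $t$, and omit the index $t$. For a group $g$, the quantity $f_g=\sigma_t\one[g_t=g]$ is a function of $X$. Let $F_g(z)=\E[f_g\mid z]$. Differentiating the product law of $X$ gives
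\[
\frac{\partial F_g}{\partial z_g}=\beta\,\E\Big[f_g\sum_{i:g(i)=g}W_ia_i\xi_i\ \Big|\ z\Big].
\]
Since $X$ and $y$ are independent given $z$, integration by parts gives
\[
\E[f_gy_g]=\E[z_gF_g(z)]=\E\Big[\frac{1-z_g^2}2\cdot\frac{\partial F_g}{\partial z_g}\Big].
\]
Summing over $g$ shows that $\sigma_ty_{t,g_t}-\beta U_t$ has conditional mean zero. Let $Z_1$ be the sum of these martingale differences over all $T'$ days.

Given $z$, the $\xi_i$ are independent with mean zero and variance $1/(1-\mu_i^2)\le4/3$. Moreover, $U_t^2\le\frac14\sum_g(\sum_{i:g(i)=g}a_iW_i\xi_i)^2$. Removing the conditioning, we get $\E U_t^2\le N$, which gives the bound on $\E Z_1^2$.

It remains to show that $\sum_tU_t\le2BN_V$ in each epoch. Let $\Psi(s)=\int_0^s\phi$, so that $\Psi\le3B/2$. As $\phi$ is $(1/B)$-Lipschitz,
\[
\phi(s)\Delta\le\Psi(s+\Delta)-\Psi(s)+\frac{\Delta^2}{2B}\qquad\text{for all }s,\Delta.
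\]
A score moves at most $Q\le B^2$ times, by at most $1$ each time, and only while its group is open. Therefore $\sum_ta_{t,i}(s_{t,i}-s_{t-1,i})\le3B/2+Q/(2B)\le2B$. At most $N_V$ scores move at all.
\end{proof}

\subsection{Bounding the Information of the Algorithm}

Fix an epoch. Let $M_0$ be the memory state at its start, and let $M_t$ be the state after its $t$-th day. For a coordinate $i$ and $w\in\{-1,0,1\}$, let $P^i_w$ denote probability conditioned on $W_i=w$. We first show that the inherited memory is of little use.

\begin{lemma}[Erasure lemma]\label{lem:erasure}
Let $d_i$ be the maximum over $w=\pm1$ of the total variation distance between the laws of $(M_0,W_{-i})$ under $P^i_w$ and $P^i_0$. Then $\frac1m\sum_id_i\le3\eps$.
\end{lemma}

\begin{proof}
If $T<L_0$, there is one epoch, $M_0$ is constant, and $d_i=0$. So assume $N=\eps^{-3}S$.

We use the differentiation behind the area theorem of coding theory~\cite{AKB04}. Let $K\subseteq[m]$ contain each coordinate independently with probability $\theta$, and let $f(\theta)=\E_K\,I(V_K;M_0)\in[0,S]$. By the chain rule and the independence of the $V_i$,
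\[
f'(\theta)=\sum_i\E_K\,I(V_i;M_0\mid V_{K\setminus\{i\}})=\sum_i\E_K\,I(V_i;M_0,V_{K\setminus\{i\}}).
\]
Each term on the right grows with $K$, so $f'$ is nondecreasing. Hence $f'(1-\eps)\le S/\eps$.

Now let $K$ be the set of coordinates that the adversary copies from $V$ to $W$ in this epoch. It is independent of $(V,M_0)$. Put $J_i=I(W_i;M_0,W_{-i})$. By data processing, $J_i\le\E_K\,I(V_i;M_0,V_{K\setminus\{i\}})$, so $\sum_iJ_i\le S/\eps$.

Each value of $W_i$ has probability at least $N/(4m)$. By Pinsker's inequality, each conditional law of $(M_0,W_{-i})$ is therefore within $\sqrt{2mJ_i/N}$ of the unconditional law. By the triangle inequality and concavity, $\frac1m\sum_id_i\le2\sqrt{2S/(\eps N)}\le3\eps$.
\end{proof}

Next we measure what is learned during the epoch. The \emph{record} of coordinate $i$ is defined by $\Pi_0=(M_0,W_{-i})$ and $\Pi_t=(\Pi_{t-1},z_t,O_t)$, where
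\[
O_t=\big(y_t,\ (X_{t,j})_{j\ne i,\,W_j\ne0},\ g_t,\ \sigma_t,\ M_t\big).
\]
The pair $(\Pi_{t-1},z_t)$ determines $M_{t-1}$ and every mean $\mu_{t,j}$ with $j\ne i$. Thus, given this pair and $X_{t,i}=x$, the law of $O_t$ depends neither on $W_i$ nor on the earlier bits of coordinate $i$. Since $x$ is a sign, we can write this law as
\[
\lambda(o)\,(1+\alpha(o)x),\qquad\text{where}\quad|\alpha(o)|\le1,\quad\sum_o\lambda(o)=1,\quad\sum_o\lambda(o)\alpha(o)=0.
\]
Here $\lambda$ and $\alpha$ depend on $(\Pi_{t-1},z_t)$. Let $\alpha_{t,i}=\alpha(O_t)$, which is a function of $\Pi_t$.

\begin{lemma}\label{lem:info}
Let $e_i=\beta^2\sum_{t=1}^L\E_{P_0^i}[\alpha_{t,i}^2]$. Then $\frac1m\sum_ie_i\le\eps^2$.
\end{lemma}

\begin{proof}
Condition on $W$. All coordinates with $W_i=0$ then have the same record. For each of them, Bayes' rule gives $\alpha_{t,i}=\E[X_{t,i}\mid\Pi_t,W]$.

Condition further on $\Pi_{t-1}$, $z_t$, $y_t$, and $(X_{t,j})_{W_j\ne0}$. The remaining bits of $X_t$ are uniform and independent. The rest of $O_t$ takes at most $2r\cdot2^S\le4^S$ values, because $r\le S$. Fact~\ref{fact:info}(b) gives $\E\sum_{i:W_i=0}\alpha_{t,i}^2\le3S$. Since $\Pr[W_i=0]\ge\frac12$, we obtain $\sum_ie_i\le6\beta^2SL\le\eps^2m$.
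\end{proof}

We can now show that about half of the planted coordinates keep their bias.

\begin{lemma}[Survival lemma]\label{lem:survive}
For every day $t$ of the epoch, $\frac1m\sum_i\Pr[a_{t,i}=1\mid W_i\ne0]\ge\frac12-8\eps$.
\end{lemma}

\begin{proof}
Fix $i$ and $w=\pm1$, and omit the index $i$ from $P$, $\alpha$, $\mu$, $\kappa$, $\xi$, $s$, and $a$. We compare three laws of the record together with the bits $X_{1,i},\dots,X_{L,i}$. In all three, $s_\tau$, $a_\tau$, and $\mu_\tau$ are computed from these variables by the rules of Algorithm~\ref{alg:adv} with $W_i=w$.

The first law is $P_w$. Under it, given the past and $z_\tau$, the pair $(O_\tau,X_{\tau,i})$ equals $(o,x)$ with probability
\[
\lambda(o)\,\frac{(1+\alpha(o)x)(1+\mu_\tau x)}2.
\]
The second law, $P'_w$, has the same transitions but draws $\Pi_0$ from $P_0$. Thus $\TV(P_w,P'_w)\le d_i$. The third law, $\widehat P_w$, also draws $\Pi_0$ from $P_0$ and each $z_\tau$ uniformly, but it uses the transition probabilities
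\begin{equation}\label{eq:hybrid}
\lambda(o)\,\frac{(1+\alpha(o)x)(1+\mu_\tau x)}{2(1+\alpha(o)\mu_\tau)}.
\end{equation}
Summing \eqref{eq:hybrid} over $x$ gives $\lambda(o)$. Hence \emph{the record has the same law under $\widehat P_{+1}$, $\widehat P_{-1}$, and $P_0$}.

We have $-\ln(1+u)\le-u+u^2$ for $|u|\le\frac12$. Also, $\mu_\tau$ is fixed before $O_\tau$ is drawn, and $\sum_o\lambda(o)\alpha(o)=0$. Therefore
\[
\KL(\widehat P_w\,\|\,P'_w)=-\sum_\tau\E_{\widehat P_w}\ln(1+\alpha_\tau\mu_\tau)\le\beta^2\sum_\tau\E_{\widehat P_w}\alpha_\tau^2=e_i,
\]
and so
\begin{equation}\label{eq:tv}
\TV(\widehat P_w,P_w)\le d_i+\sqrt{e_i}.
\end{equation}

We now study the score under $\widehat P_w$. By \eqref{eq:hybrid}, the mean of $\xi_\tau$ given the past, $z_\tau$, and $O_\tau$ is $\bar\xi_\tau=\alpha_\tau/(1+\alpha_\tau\mu_\tau)$. Let $\Gamma=\sum_{\tau<t}\kappa_\tau\alpha_\tau$, which is a function of the record alone. Then
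\[
s_{t-1}-w\Gamma=w\sum_{\tau<t}\kappa_\tau(\xi_\tau-\bar\xi_\tau)+w\sum_{\tau<t}\kappa_\tau(\bar\xi_\tau-\alpha_\tau).
\]
The first sum is a martingale with second moment at most $\E\sum_\tau\kappa_\tau^2\xi_\tau^2\le Q$. The second has at most $Q$ nonzero terms, each of size at most $\beta|\alpha_\tau|$. By Cauchy--Schwarz, its expected absolute value is at most $\sqrt{Qe_i}$. Markov's inequality and $B=\sqrt Q/\eps$ give
\[
\widehat P_w\big[\,|s_{t-1}-w\Gamma|>B\,\big]\le\eps(1+\sqrt{e_i}).
\]

If $w\Gamma\le0$, $|s_{t-1}-w\Gamma|\le B$, and $g(i)$ is open, then $a_t=1$. The law of $\Gamma$ does not depend on $w$, so $\frac12\sum_{w=\pm1}\widehat P_w[w\Gamma\le0]\ge\frac12$. Whether $g(i)$ is open is also a function of the record. Combining these facts with \eqref{eq:tv},
\[
\Pr[a_{t,i}=1\mid W_i\ne0]\ge\frac12-\eps(1+\sqrt{e_i})-P_0^i[g(i)\text{ is closed}]-d_i-\sqrt{e_i}.
\]
At most $L/Q\le\eps r$ groups are ever closed, and $P_0^i[\,\cdot\,]\le2\Pr[\,\cdot\,]$. So the closure term averages to at most $2\eps$ over $i$. By Lemmas~\ref{lem:erasure} and~\ref{lem:info}, $d_i$ and $\sqrt{e_i}$ average to at most $3\eps$ and $\eps$. The total loss is at most $8\eps$.
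\end{proof}

\subsection{From Surviving Experts to Regret}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $T\ge\eps^{-15}$, and use Algorithm~\ref{alg:adv}. Let $A\in[0,1]$ be the average of $|W_i|a_{t,i}$ over all $T'$ days and all $i$ with $V_i\ne0$. Set $A=0$ if $N_V=0$. Lemma~\ref{lem:survive} gives $\E[AN_V/N]\ge(1-\eps)(\frac12-8\eps)$. Also $\E|N_V/N-1|\le N^{-1/2}\le\eps$. Hence $\E A\ge\frac12-10\eps$.

If $V_i\ne0$, then the conditional expected reward of expert $(i,V_i)$ on day $t$ is $\beta|W_i|a_{t,i}\E[z_{t,g(i)}^2]=\beta|W_i|a_{t,i}/3$. Averaging over these experts, the best expert has reward at least $\beta T'A/3+Z_2$, where $Z_2$ is a martingale sum with $\E Z_2^2\le T'$. If $N_V=0$, this holds with $Z_2=0$, because the experts come in opposite pairs.

The leftover days cannot help the algorithm. By Lemma~\ref{lem:reward},
\[
\mathrm{regret}\ge\frac{\beta T'}{2T}\Big(\frac A3-Z\Big),\qquad\text{where}\quad Z=\frac{2BN_V}L+\frac{|Z_1|+|Z_2|}{\beta T'}.
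\]
By \eqref{eq:params},
\[
\E Z\le\frac{2BN}L+\frac3{\beta\sqrt L}+\sqrt{\frac{2N}L}\le7\eps^3\le\eps^2.
\]
So the expected regret is at least $\eps\beta/4$. Moreover, $\Pr[A\ge6\eps]\ge\frac12-16\eps$ and $\Pr[Z>\eps]\le\eps$. So the regret is at least $\eps\beta/4$ with probability at least $\frac12-17\eps>p$. Since $m\ge n/4$ and $L=O_\eps(H(S))$, this is the claimed bound. For $q=2$ we have $r=1$, and $(1,y_{t,1})$ is the correct answer.

If $T<\eps^{-15}$, let the experts split between two answers on the first day, and let a random one of the two be the only answer of cost $0$. Treat all later days as leftover days. The regret is nonnegative, and it is at least $1/T>\eps^{15}$ with probability at least $\frac12$.
\end{proof}

\section{Flat Prediction on Oblivious Streams}\label{sec:oblivious}

This section develops the tools for our main algorithm and applies them first to oblivious streams. Until Section~\ref{sec:finish}, all costs lie in $\{0,1\}$ and the days are $1,\dots,L$, where $L\le n^2$ is a power of two. Let $D=1+\log_2L=O(\log n)$. A \emph{dyadic interval} has the form $\{a2^j+1,\dots,(a+1)2^j\}$. Every interval is a disjoint union of dyadic intervals, at most two of each length.

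\subsection{A Standard Combining Algorithm}

A \emph{source} is awake during an interval of days, whose end need not be known in advance. On each of those mornings it proposes an expert, and it pays that expert's cost. The next lemma is a version of known results on sleeping experts and interval regret~\cite{BM07,DGS15,PR23}. We include a proof to account for the memory.

\begin{lemma}[Combiner]\label{lem:combine}
Suppose there are $n^{O(1)}$ sources in total, and at least one is awake on each day. There is an algorithm that follows a randomly chosen awake source each day and uses $O(\log^2n)$ bits per awake source, with the following guarantee. For every source $e$ and interval $I$ on which $e$ is awake, its cost on $I$ exceeds that of $e$ by $O(\sqrt{|I|}\log n)$. This always holds for its \emph{mean cost}, the sum of the expected costs under its daily distributions. It holds w.h.p.\ for its actual cost, even on adaptive streams.
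\end{lemma}

\begin{proof}
For each source $e$ and dyadic $J$ that begins while $e$ is awake, the pair $(e,J)$ is \emph{active} from the start of $J$ until $J$ ends or $e$ leaves. It has a weight $w$, initially $1$. Its rate $\eta_J$ is the power of two in $(\frac14|J|^{-1/2},\frac12|J|^{-1/2}]$. Only active pairs are stored.

Each day, choose an active pair with probability proportional to $\eta_Jw$ and follow its source. Let $r_{t,e}\in[-1,1]$ be the day's mean cost minus the cost of $e$. Multiply each active weight by $1+\eta_Jr_{t,e}$, and round it up to a multiple of $1/L$.

The multiplications preserve the total weight, and rounding adds at most $1$ per pair over the whole run. So every weight is at most $n^{O(1)}$ and takes $O(\log n)$ bits. If $e$ is awake throughout $J$, then $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$ gives $\eta_J\sum_{t\in J}r_{t,e}-\eta_J^2|J|\le O(\log n)$. This proves the bound for $J$. A dyadic decomposition extends it to $I$. Azuma's inequality and a union bound over intervals handle the actual cost.
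\end{proof}

\subsection{Trackers with Random Slopes}

Fix an algorithm, called the \emph{baseline}, which pays $b_t\in\{0,1\}$ on day $t$. The \emph{lead} of expert $i$ over the baseline on an interval $I$ is the integer $R_i(I)=\sum_{t\in I}(b_t-c_i^{(t)})$.

\begin{definition}[Flatness]
A run of the baseline is \emph{$\Lambda$-flat up to length $\ell$} if $\sum_iR_i(J)_+^2\le\Lambda n|J|$ for every dyadic $J$ with $|J|\le\ell$.
\end{definition}

\begin{definition}[Trackers]
Fix a rate $\rho\in[1/n,1]$. For each day $s$ and expert $i$, draw $u_{s,i}$ independently and uniformly from the multiples of $1/(nL)$ in $(0,1]$. If $u_{s,i}\le\rho$, the \emph{tracker} $(s,i)$ is born on the morning of day $s$. It is deleted on the first evening $t\ge s$ on which
\[
u_{s,i}>\rho\cdot\frac{R_i([s,t])}{t-s+1}.
\]
\end{definition}

A live tracker takes $O(\log n)$ bits. We have $\Pr[u_{s,i}\le x]\le x$ for $x\ge0$, and $\Pr[u_{s,i}\le x]\ge x/2$ for $1/(nL)\le x\le1$. The tracker $(s,i)$ is alive after evening $t$ exactly when $u_{s,i}\le\rho\,\pi_{s,i}(t)$, where
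\[
\pi_{s,i}(t)=\min_{s\le t'\le t}\frac{R_i([s,t'])_+}{t'-s+1}.
\]

The next two lemmas are deterministic. The first says that an expert with a large lead gives many trackers a chance to survive. The second says that few trackers survive against a flat baseline.

\begin{lemma}\label{lem:ladder}
Let $I=[t_0+1,t_1]$, and suppose $R_i(I)\ge2h$ for an integer $h\ge1$. Then there are $h$ distinct days $s\in I$ such that $\pi_{s,i}(t_1)\ge h/|I|$ and $R_i([t_0+1,s-1])\le2h$.
\end{lemma}

\begin{proof}
Let $U(t)=R_i([t_0+1,t])-(t-t_0)h/|I|$. Then $U(t_0)=0$, $U(t_1)\ge h$, and $U$ rises by at most $1$ per day. For $j=0,\dots,h-1$, let $\tau_j<t_1$ be the last time in $[t_0,t_1]$ with $U\le j$. These times are distinct, since $U(\tau_j+1)\le j+1$.

Take $s=\tau_j+1$. We have $U(t)>U(\tau_j)$ for all $t\in[s,t_1]$, which gives the first property. The second follows from $R_i([t_0+1,\tau_j])\le j+h$.
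\end{proof}

\begin{lemma}\label{lem:population}
Suppose the baseline is $\Lambda$-flat up to length $\ell$. Then:
\begin{enumerate}
\item[(a)] For every interval $I$ with $|I|\le\ell$, we have $\sum_i\max_{I'\subseteq I}R_i(I')_+^2\le2D^2\Lambda n|I|$, where $I'$ ranges over intervals.
\item[(b)] For every day $t$, we have $\sum_i\sum_{t-\ell<s\le t}\pi_{s,i}(t)\le4D^3\Lambda n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Rademacher--Menshov argument. A dyadic decomposition of $I'$ and Cauchy--Schwarz give $R_i(I')_+^2\le2D\sum_JR_i(J)_+^2$, where the sum is over all dyadic $J\subseteq I$. These intervals have total length at most $D|I|$. Now sum over $i$.

For (b), fix a power of two $A$, and consider the days $s$ in the sum with $A\le t-s+1<2A$. They lie in an interval $I$ that ends at $t$ and has length at most $\min\{2A,\ell\}$. Let $G_i=\max_{I'\subseteq I}R_i(I')_+$. If $s<s'$ and both $\pi_{s,i}(t)$ and $\pi_{s',i}(t)$ are positive, then
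\[
R_i([s,t])=R_i([s,s'-1])+R_i([s',t])>R_i([s',t])>0.
\]
So the days with $\pi_{s,i}(t)>0$ give distinct integers $R_i([s,t])$ in $[1,G_i]$, and there are at most $G_i$ of them. Each has $\pi_{s,i}(t)\le G_i/A$. By (a), their total contribution is at most $\sum_iG_i^2/A\le4D^2\Lambda n$. There are at most $D$ choices of $A$.
\end{proof}

\subsection{A Flat Algorithm}

We use trackers repeatedly to double the length up to which an algorithm is flat.

\begin{alg}[Oblivious learner for $2^d\le L$ days]\label{alg:obl}
Run layers $0,\dots,d$ in parallel and follow layer $d$. Layer $0$ always follows expert $1$. Layer $j\ge1$ uses its own coins to do the following.
\begin{enumerate}
\item Run trackers of rate $1/n$ with layer $j-1$ as the baseline. Also delete each tracker once it has lived $2^j$ days.
\item Run the combiner. Its sources are layer $j-1$ and the live trackers, each of which proposes its own expert.
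\end{enumerate}
If a layer would ever hold more than $C\log^5n$ trackers, for a large constant $C$, stop all layers and follow expert $1$ from then on.
\end{alg}

\begin{lemma}\label{lem:oblivious}
Algorithm~\ref{alg:obl} always uses $O(\log^8n)$ bits. On every oblivious stream, w.h.p.\ it is $\Lambda_0$-flat up to length $2^d$, where $1\le\Lambda_0=O(\log^2n)$.
\end{lemma}

\begin{proof}
There are $O(\log n)$ layers with $O(\log^5n)$ sources each, which gives the space bound. We analyze the algorithm without the stopping rule, and then show that w.h.p.\ the rule never applies.

Layer $0$ is $1$-flat up to length $1$. For $j\ge1$, condition on the coins of all lower layers. This fixes the leads $R_i$ over layer $j-1$. Fix a dyadic $J$ with $|J|\le2^j$ and a rank $K\in[n]$. Let $i_K$ be the $K$-th cheapest expert on $J$, and let $h=\lceil C'\sqrt{n|J|\ln n/K}\rceil$ for a large constant $C'$. We claim that w.h.p.\ the cost of layer $j$ on $J$ exceeds that of $i_K$ by at most
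\begin{equation}\label{eq:rank}
2h+O(\sqrt{|J|}\log n).
\end{equation}

If $R_{i_K}(J)<2h$, this follows by comparing the combiner with layer $j-1$. Otherwise, Lemma~\ref{lem:ladder} applies to each of the $K$ cheapest experts and gives $Kh$ pairs $(s,i)$. Independently, each is born and lives to the end of $J$ with probability at least $h/(2n|J|)$. So one of them does, except with probability $\exp(-Kh^2/(2n|J|))\le n^{-C'^2/2}$. Compare the combiner with layer $j-1$ on the part of $J$ before $s$, and with this tracker on the rest. Expert $i$ leads by at most $2h$ on the first part, and it costs no more than $i_K$ on $J$. This proves \eqref{eq:rank}.

Take a union bound over $j$, $J$, and $K$. Squaring \eqref{eq:rank} and summing over $K$ gives $O(n|J|\log^2n)$. So w.h.p.\ every layer $j$ is $\Lambda_0$-flat up to length $2^j$. The argument assumed nothing about layer $j-1$, so $\Lambda_0$ does not grow with $j$.

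Finally, suppose layer $j-1$ is $\Lambda_0$-flat up to length $2^{j-1}$. Splitting an interval in half shows that it is $2\Lambda_0$-flat up to length $2^j$. Given the lower layers, the number of trackers in layer $j$ on any morning is a sum of independent indicators. By Lemma~\ref{lem:population}(b), its mean is at most $1+8D^3\Lambda_0=O(\log^5n)$. By the Chernoff bound, w.h.p.\ the stopping rule never applies.
\end{proof}

\section{General Costs on Adaptive Streams}\label{sec:adaptive}

Fix $1\le k\le n$, and let $L$ be the largest power of two with $L\le H(k)$. Then $L\le k+k^2/q\le n^2$.

\subsection{A Baseline that Stays Flat}

\begin{alg}[Robust baseline]\label{alg:base}
Run $k$ independent \emph{copies} of the following procedure. On every dyadic interval $J\subseteq[L]$, run a fresh \emph{instance} of Algorithm~\ref{alg:obl}, and apply the combiner with these instances as its sources. Each day, every copy selects an expert. Follow the expert selected by a uniformly random copy.
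\end{alg}

Each copy has $D$ instances awake at a time, so the baseline uses $O(k\log^9n)$ bits. Let $\omega_j$ denote all coins of copy $j$, including those of its instances. Let $Y=(Y_1,\dots,Y_L)$ be the baseline's answers. We first prove the form of Blanc's bound~\cite{Bla23} that we need.

\begin{lemma}\label{lem:leak}
Against any deterministic adaptive adversary, $I(\omega;Y)=O(k\log n)$.
\end{lemma}

\begin{proof}
If $q\ge k$, then $L\le2k$ and $I(\omega;Y)\le L\ln q\le2k\ln n$. So assume $q<k$, in which case $L\le2k^2/q$. By Fact~\ref{fact:info}(a) and the chain rule,
\[
I(\omega;Y)\le\sum_{t=1}^L\sum_{j=1}^kI(\omega_j;Y_t\mid\omega_{-j},Y_{<t}).
\]
The answer of copy $j$ on day $t$ is determined by $\omega_j$ and $Y_{<t}$. Let $k_a$ be the number of copies that answer $a$. Given $\omega$ and $Y_{<t}$, the law of $Y_t$ is $P(a)=k_a/k$. Let $P^{-j}$ be the empirical distribution of the copies other than $j$, and put $P^j(a)=(1-k^{-2})P^{-j}(a)+k^{-2}/q$. By Fact~\ref{fact:info}(c), it suffices to bound
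\[
\sum_j\KL(P\,\|\,P^j)=\sum_{a:k_a\ge1}\frac{k_a}k\sum_j\ln\frac{P(a)}{P^j(a)}.
\]

Wherever $P^{-j}(a)>0$, replace $P^j(a)$ by $P^{-j}(a)$. In total this lowers the sum by at most $-k\ln(1-k^{-2})\le2/k$. If $k_a\ge2$, the inner sum becomes
\[
k\ln\frac{k-1}k+k_a\ln\frac{k_a}{k_a-1}\le\frac1{k_a-1},
\]
so $a$ contributes at most $2/k$. If $k_a=1$, the one copy that answers $a$ contributes at most $\ln(kq)$ to the inner sum, and the other terms are negative. Altogether, $\sum_j\KL(P\,\|\,P^j)=O(q\log n/k)$. Summing over the $L$ days proves the lemma.
\end{proof}

This much leakage may let the adversary defeat many instances. However, a copy can fall back from a defeated instance to the two instances below it, and this is enough.

\begin{lemma}\label{lem:robust}
Against any adaptive adversary, with probability at least $3/4$, Algorithm~\ref{alg:base} is $\Lambda_1$-flat up to length $L$, where $\Lambda_1=O(\log^3n)$.
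\end{lemma}

\begin{proof}
Fix the adversary's coins, so that the input is a function of $Y$. An instance on $J$ \emph{fails} if the squared positive leads of the experts over it on $J$ sum to more than $\Lambda_0n|J|$. An instance on a single day never fails. Let $F_j$ be the number of failed instances in copy $j$, and let $F(\omega,Y)=\sum_jF_j$.

There are fewer than $2n^3$ instances. On a fixed input they fail independently, each with probability at most $n^{-6}$ by Lemma~\ref{lem:oblivious}. So $\ln\E e^{F(\omega,Y')}\le1$ when $Y'$ is independent of $\omega$. Fact~\ref{fact:info}(d) and Lemma~\ref{lem:leak} give $\E F=O(k\log n)$.

Fix a dyadic $J$ and a copy $j$. Starting from $J$, repeatedly halve any interval whose instance failed. This partitions $J$ into at most $F_j+1$ dyadic intervals $J'$ whose instances did not fail. Let $v^j\in\mathbb R^n$ be the vector of leads of the experts on $J$ over the mean cost of copy $j$'s combiner. By Lemma~\ref{lem:combine}, the triangle inequality, and Cauchy--Schwarz,
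\[
\|v^j_+\|_2\le\sum_{J'}O\big(\sqrt{n|J'|}\log n\big)=O\Big(\sqrt{(F_j+1)\,n|J|}\,\log n\Big).
\]

Given the past, the day's input, and the instances' proposals, the baseline's expected cost is the average of the copies' mean costs. So w.h.p., for all $J$ and $i$, we have $R_i(J)\le\frac1k\sum_jv^j_i+O(\sqrt{|J|\log n})$. Let $\Lambda$ be the least number for which the run is $\Lambda$-flat up to length $L$. By convexity, w.h.p.\ $\Lambda=O((1+F/k)\log^2n)$. Since $\Lambda\le L$ always, $\E\Lambda=O(\log^3n)$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Finding the Experts that Beat the Baseline}

Let $h=\lceil C\sqrt{nL\ln n/k}\rceil$ for a large constant $C$.

\begin{alg}[Main algorithm for $L$ days]\label{alg:main}\leavevmode
\begin{enumerate}
\item Run Algorithm~\ref{alg:base} as the baseline, and run trackers of rate $\rho=k/n$ against it.
\item If a tracker $(s,i)$ survives evening $t$ and $R_i([s,t])\ge h$, \emph{promote} expert $i$. Delete its trackers and start no more for it.
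\item Answer according to the combiner whose sources are the baseline and the promoted experts. A promoted expert is awake from the next day until the end.
\end{enumerate}
\end{alg}

Unlike in Algorithm~\ref{alg:obl}, the trackers are not sources. They affect the answers, and hence the input, only through promotions.

\begin{lemma}\label{lem:mainregret}
Against any adaptive adversary, w.h.p.\ the following holds for all $t\le L$ and $i\in[n]$. The cost of Algorithm~\ref{alg:main} on $[1,t]$ exceeds that of expert $i$ by $O(\sqrt{nL/k}\,\log n)$.
\end{lemma}

\begin{proof}
Fix $i$. Consider a \emph{shadow run} with the same adversary and coins, in which expert $i$ has no trackers. It is independent of $(u_{s,i})_s$. Its input and answers agree with those of the real run through the day on which $i$ is promoted, or throughout if $i$ is never promoted.

Suppose that in the shadow run there is a first day $t^*$ with $R_i([1,t^*])=3h$. Lemma~\ref{lem:ladder} gives $h$ days $s$ with $\pi_{s,i}(t^*)\ge h/L$ and $R_i([s,t^*])\ge h$. One of them has $u_{s,i}\le\rho h/L$, except with probability $\exp(-\rho h^2/(2L))\le n^{-C^2/2}$. In that case, the real run promotes $i$ no later than evening $t^*$.

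Whether or not $t^*$ exists, it follows that w.h.p.\ the real run has $R_i([1,t])\le3h$ for every $t$ such that $i$ was not promoted before day $t$. Compare the combiner with the baseline through the day of promotion, and with expert $i$ afterwards. The excess cost on any prefix is at most $3h+O(\sqrt L\log n)$. Now take a union bound over $i$.
\end{proof}

\begin{lemma}\label{lem:mainspace}
Against any adaptive adversary, with probability at least $1/2$, Algorithm~\ref{alg:main} never holds more than $O(k\log^6n)$ trackers and promoted experts.
\end{lemma}

\begin{proof}
The adversary together with steps 2 and 3 and the trackers uses only the answers of the baseline and their costs. This combination is therefore an adaptive adversary for the baseline. By Lemma~\ref{lem:robust}, the baseline is $\Lambda_1$-flat with probability at least $3/4$. On this event, Lemma~\ref{lem:population}(a) bounds the number of promotions by $2D^2\Lambda_1nL/h^2=O(k\log^4n)$.

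Counting trackers needs more care, because the input depends on the variables $u_{s,i}$. Fix all other coins and a day $t$. Let $\mathcal H$ list the promotions through evening $t$, with their dates. This list determines the input and the baseline's costs through day $t$, and hence every $\pi_{s,i}(t)$.

By induction on the days, a given list occurs exactly when each expert's trackers, evaluated on the costs determined by that list, promote the expert as listed or not at all if it is unlisted. For an unlisted expert $i$, this condition says that $u_{s,i}>\theta_{s,i}$ for all $s\le t$. Here $\theta_{s,i}=\rho\,\pi_{s,i}(t')$ for the first $t'\in[s,t]$ with $R_i([s,t'])\ge h$, and $\theta_{s,i}=0$ if there is no such $t'$. So, given $\mathcal H$, the variables $u_{s,i}$ of unlisted experts are independent, and each is conditioned only to exceed a fixed threshold. Such conditioning cannot raise the probability that $u_{s,i}\le\rho\,\pi_{s,i}(t)$.

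Given $\mathcal H$, the number of trackers alive after evening $t$ is thus a sum of independent indicators with mean at most $\rho\sum_{s,i}\pi_{s,i}(t)$. Hence w.h.p., for all $t$, it is at most $2\rho\sum_{s,i}\pi_{s,i}(t)+O(\log n)$. On the flatness event this is $O(kD^3\Lambda_1)=O(k\log^6n)$, by Lemma~\ref{lem:population}(b). Finally, w.h.p.\ only $O(k+\log n)$ trackers are born each morning.
\end{proof}

\subsection{Long Streams and General Costs}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
First suppose the costs lie in $\{0,1\}$. Split the stream into $\lceil T/L\rceil\le2T/L$ blocks of at most $L$ days. At the start of each block, begin an \emph{attempt}, which is a run of Algorithm~\ref{alg:main} with fresh coins. A promotion never increases the total number of trackers and promoted experts. If the births on some morning would push this number past the bound of Lemma~\ref{lem:mainspace}, abandon the attempt. Follow expert $1$ on that day, and begin a new attempt on the next. Every attempt stops at the end of its block. The memory is always $O(k\log^9n)$ bits.

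Condition on everything before an attempt. By Lemma~\ref{lem:mainspace}, the attempt is abandoned with probability at most $1/2$. By Lemma~\ref{lem:mainregret}, the positive part of its excess cost over the best expert for its days has expectation $O(\sqrt{nL/k}\,\log n)$, including the day of abandonment. Since the $j$-th attempt of a block takes place with probability at most $2^{1-j}$, the same bound holds for the whole block up to a factor of $2$.

For costs in $[0,1]$, draw a fresh $\theta_t$ each day, uniformly from the multiples of $n^{-2}$ in $(0,1]$. Replace each cost $c$ by $\one[c\ge\theta_t]$. The adversary together with this rounding is an adaptive adversary with costs in $\{0,1\}$. The threshold is independent of the day's input and answer. So for the algorithm and for each expert, the daily rounding error has conditional mean at most $n^{-2}$ in absolute value. By Azuma's inequality, the largest of these $n+1$ total errors in a block has expected absolute value $O(\sqrt{L\log n})$.

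Summing over the blocks and dividing by $T$ gives $O(\log n\cdot\sqrt{n/(kL)})$. Since $L\ge H(k)/2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:space}]
Let $S_1=n/(\delta^2T)+\min\{\sqrt n/\delta,(qn/\delta^2)^{1/3}\}$, so that $S^*=\min\{n,S_1\}$. Note that
\[
S\,H(S)=\min\{ST,\ S^2+S^3/q\}.
\]
Apply Theorem~\ref{thm:lower} with $p=1/3$, and take $\delta_0<\gamma$. An algorithm with $S\ge1$ bits and regret $\delta$ must have $S>\gamma n$ or $S\,H(S)\ge\gamma^2n/\delta^2$. The second alternative forces $S=\Omega(S_1)$.

For the upper bound, let $k=\lceil C'S_1\log^2n\rceil$ for a large constant $C'$. Then $k\,H(k)\ge C'n\log^2n/\delta^2$. If $k\le n$, apply Theorem~\ref{thm:upper} and Markov's inequality. Otherwise $n=O(S^*\log^2n)$, and we run multiplicative weights, restarted every $\Theta(\delta^{-2}\log n)$ days. With suitable constants it has regret at most $\delta$ on adaptive streams, both in expectation and with probability $2/3$~\cite{CL06}. After the costs are rounded to precision $O(\delta)$, it needs only $n$ counters of $O(\log(n/\delta))$ bits each.
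\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACNS23} A.~Aamand, J.~Y.~Chen, H.~L.~Nguyen, and S.~Silwal. Improved space bounds for learning with experts. arXiv:2303.01453, 2023.

\bibitem{AKB04} A.~Ashikhmin, G.~Kramer, and S.~ten Brink. Extrinsic information transfer functions: model and erasure channel properties. \emph{IEEE Transactions on Information Theory}, 2004.

\bibitem{Bla23} G.~Blanc. Subsampling suffices for adaptive data analysis. In \emph{STOC}, 2023. arXiv:2302.08661.

\bibitem{BM07} A.~Blum and Y.~Mansour. From external to internal regret. \emph{Journal of Machine Learning Research}, 2007.

\bibitem{BGWWZ26} V.~Braverman, S.~Garg, C.~Wang, D.~P.~Woodruff, and S.~Zhou. Online learning with limited information in the sliding window model. arXiv:2601.03533, 2026.

\bibitem{CL06} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

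\bibitem{DGS15} A.~Daniely, A.~Gonen, and S.~Shalev-Shwartz. Strongly adaptive online learning. In \emph{ICML}, 2015.

\bibitem{DSSUV15} C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan. Robust traceability from trace amounts. In \emph{FOCS}, 2015.

\bibitem{HU14} M.~Hardt and J.~Ullman. Preventing false discovery in interactive data analysis is hard. In \emph{FOCS}, 2014.

\bibitem{HKMMS20} A.~Hassidim, H.~Kaplan, Y.~Mansour, Y.~Matias, and U.~Stemmer. Adversarially robust streaming algorithms via differential privacy. In \emph{NeurIPS}, 2020.

\bibitem{KMNS21} H.~Kaplan, Y.~Mansour, K.~Nissim, and U.~Stemmer. Separating adaptive streaming from oblivious streaming using the bounded storage model. In \emph{CRYPTO}, 2021.

\bibitem{LW94} N.~Littlestone and M.~K.~Warmuth. The weighted majority algorithm. \emph{Information and Computation}, 1994.

\bibitem{PR23} B.~Peng and A.~Rubinstein. Near optimal memory-regret tradeoff for online learning. In \emph{FOCS}, 2023. arXiv:2303.01673.

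\bibitem{PZ23} B.~Peng and F.~Zhang. Online prediction in sub-linear space. In \emph{SODA}, 2023. arXiv:2207.07974.

\bibitem{PW25} Y.~Polyanskiy and Y.~Wu. \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.

\bibitem{RZ16} D.~Russo and J.~Zou. Controlling bias in adaptive data analysis using information theory. In \emph{AISTATS}, 2016.

\bibitem{SWXZ22} V.~Srinivas, D.~P.~Woodruff, Z.~Xu, and S.~Zhou. Memory bounds for the experts problem. In \emph{STOC}, 2022. arXiv:2204.09837.

\bibitem{SU15} T.~Steinke and J.~Ullman. Interactive fingerprinting codes and the hardness of preventing false discovery. In \emph{COLT}, 2015.

\bibitem{Tar08} G.~Tardos. Optimal probabilistic fingerprint codes. \emph{Journal of the ACM}, 2008.

\bibitem{WZZ23} D.~P.~Woodruff, F.~Zhang, and S.~Zhou. On robust streaming for learning with experts: algorithms and lower bounds. In \emph{NeurIPS}, 2023. See also arXiv:2303.01709.

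\end{thebibliography}

\end{document}
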